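\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lu}{\mathbf{L}^1}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathbf{loc}}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\tv}{\operatorname{TV}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
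\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}

\title{Dependence on the Geometry in Balance Laws\\ with Non Conservative Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A junction condition and a $\BV$ geometry, such as the section or the direction of a pipe, generate a balance law with a non conservative source. In the non resonant case, Colombo, Guerra and Holle obtained its solutions as limits along specially chosen piecewise constant geometries. We determine all the approximations of the geometry for which solutions converge: they are exactly those for which the steady states converge. The distance between solutions is bounded from below by the distance between steady states and from above by its cube root. Both exponents are optimal.

We also prove that small admissible solutions are unique, and we characterize the junction conditions that give $\Lu$ Lipschitz dependence on the geometry. For smooth junction conditions, the optimal rate of approximation by $N$ junctions is $1/N$.
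\end{abstract}

\section{Introduction}

Along a straight pipe of constant section, a compressible fluid obeys a system of conservation laws $\partial_t u+\partial_x f(u)=0$. Where a geometric parameter jumps from $z^-$ to $z^+$, the two traces of $u$ are tied by a junction condition
\begin{equation}\label{eq:junction}
f(u^+)-f(u^-)=\Xi(z^+,z^-,u^-)\,.
\end{equation}
Let now the parameter be a function $\zeta$ of bounded variation, which we call the \emph{geometry}. Write $D\zeta=\nu\,\omega$, with $\omega=|D\zeta|$ and $|\nu|=1$, and let $\cI$ be the jump set of $\zeta$. Condition~\eqref{eq:junction} leads to the Cauchy problem
\begin{equation}\label{eq:main}
\partial_t u+\partial_x f(u)=\gamma^\zeta\big(x,u(t,x-)\big)\,\omega\,,\qquad u(0)=u_o\,,
\end{equation}
where
\[
\gamma^\zeta(x,u)=
\begin{cases}
\dfrac{\Xi(\zeta(x+),\zeta(x-),u)}{|\zeta(x+)-\zeta(x-)|} & x\in\cI,\\[8pt]
H(\zeta(x),\nu(x),u) & x\notin\cI,
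\end{cases}
\qquad
H(z,\nu,u)=\lim_{s\to0+}\frac{\Xi(z+s\nu,z,u)}{s}\,.
\]
The source is a non conservative product, see~\cite{DLM}.

This problem was introduced by Colombo, Guerra and Holle~\cite{CGH1}, after the works \cite{AGG,CH,GMS} on integrable sources and on pipes. For small data, \cite[Theorem~2.2]{CGH1} provides a solution as the limit of a subsequence of solutions with piecewise constant geometries, whose grids are carefully adapted to $\zeta$. The same authors then showed in~\cite{CGH2} that, for each fixed $\zeta$, problem~\eqref{eq:main} generates a Lipschitz semigroup $S^\zeta$, whose orbits are characterized by two local integral estimates. These results do not say which approximations of $\zeta$ give the right limit, nor how large the error is.

Here we answer both questions. Let $D$ be the local $\Lu$ distance between the solutions relative to two geometries, and let $d$ be the local $\Lu$ distance between their steady states. The latter is found by solving ordinary differential equations only. Our main result is that
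\[
C^{-1}\,d\;\le\; D\;\le\; C\,d^{1/3}\,,
\]
with optimal exponents. In particular, $S^{\zeta_k}\to S^\zeta$ if and only if the steady states converge.

Several consequences follow. Sampling $\zeta$ on \emph{any} sequence of grids with vanishing mesh gives convergence of the whole sequence of solutions. Solutions depend continuously on $\zeta$ in $\Lu$ if and only if two adjacent junctions act as a single one; the dependence is then Lipschitz, uniformly in time. For smooth $\Xi$, every small $\BV$ geometry can be replaced by $N$ junctions with an error of order $1/N$, and this order is optimal. Along the way we show that the integral estimates in~\cite{CGH2} need not be assumed for uniqueness, since the Lax inequalities suffice.

The closest earlier results on the dependence on $\zeta$ that we know of concern scalar equations and semilinear $2\times2$ systems, see Guerra~\cite{Guerra} and Amadori--Gosse~\cite{AG}; see also \S~\ref{sec:section} for the relation with~\cite{BB}. Our proof turns a solution for $\zeta$ into an approximate solution for $\tilde\zeta$, through a change of unknown that sends steady states to steady states. The use of steady states as building blocks goes back to Liu~\cite{Liu}. The resulting error is integrated along the semigroup, as Bianchini and Colombo~\cite{BC} did for the dependence on the flux. To do so without regularity assumptions, we make quantitative the uniqueness argument of Bressan--Guerra~\cite{BG} and Bressan--De~Lellis~\cite{BDL}.

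Section~\ref{sec:results} contains the assumptions and the statements. Applications are in Section~\ref{sec:appl} and all proofs are in Section~\ref{sec:proofs}.

\section{Assumptions and Main Results}\label{sec:results}

We write $|\cdot|$ for the Euclidean norm, for the total variation of a measure and for the Lebesgue measure of a set. All $\BV$ functions of $x$ are left continuous, and $\Delta u(x)=u(x+)-u(x)$. The symbol $\wto$ denotes convergence of measures against compactly supported continuous functions.

Let $\Omega\subset\R^n$ and $\cZ\subset\R^m$ be small open balls centered at $\bar u$ and $\bar z$. We assume:
\begin{description}
\item[(f)] $f\in\Ck4(\overline\Omega;\R^n)$ is strictly hyperbolic, each field is genuinely nonlinear or linearly degenerate, and $\lambda_{i_o}<0<\lambda_{i_o+1}$ for some $i_o\in\{1,\dots,n-1\}$.
\item[($\Xi$)] The map $\Xi\colon\cZ\times\cZ\to\Ck1(\overline\Omega;\R^n)$ is Lipschitz, its values are bounded in $\Ck2(\overline\Omega;\R^n)$, and $\Xi(z,z,\cdot)=0$. For $|\nu|\le1$, the map $H$ is Lipschitz and
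\[
|\Xi(z+s\nu,z,u)-s\,H(z,\nu,u)|\le s\,\sigma(s)\,,
\]
where $\sigma$ is non decreasing and $\sigma(0+)=0$.
\end{description}
With no loss, $\sigma$ is continuous. These are the assumptions of~\cite{CGH2}, for a flux independent of $\zeta$. They are also those of~\cite{CGH1}, except that there $f$ is only $\Ck2$. Fix $\hat\lambda>\sup_\Omega\|Df\|$. For $J=\left]a,b\right[$, set $J_t=\,]a+\hat\lambda t,\,b-\hat\lambda t[$. Define
\[
[u]=\sup|u-\bar u|+\tv(u)\,,\qquad [\zeta]=\sup|\zeta-\bar z|+\tv(\zeta)\,,
\]
and $\cU_\delta=\{u\colon[u]\le\delta\}$, $\cG_\delta=\{\zeta\colon[\zeta]\le\delta\}$. Constants $C$ depend only on $f,\Xi,\bar u,\bar z$.

\begin{definition}
A \emph{solution} to~\eqref{eq:main} is a map $u\in\Ck0(\left[0,+\infty\right[;\Lloc)$, with $u(t)\in\BV(\R;\Omega)$ for all $t$ and $u(0)=u_o$, that satisfies the equation in the sense of distributions. It is \emph{admissible} if, for a.e.\ $t$, each jump $(u^-,u^+)$ of $u(t)$ located outside $\cI$ satisfies
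\[
f(u^+)-f(u^-)=\lambda\,(u^+-u^-)\,,\qquad \lambda_i(u^+)\le\lambda\le\lambda_i(u^-)
\]
for some $\lambda$ and some $i$.
\end{definition}

The notion of solution is that of~\cite[Definition~2.1]{CGH1}. Denote by $U^\sharp_\xi[u^-,u^+](x/t)$ the solution to the generalized Riemann problem with states $u^\pm$ and parameters $z^\pm=\zeta(\xi\pm)$. It consists of Lax waves of the first $i_o$ families, a stationary jump satisfying~\eqref{eq:junction}, and Lax waves of the remaining families. It is unique for small data. We use the following known result.

\begin{theorem}[\cite{CGH2}]\label{thm:known}
There exist $\delta_*>0$ and $K,L\ge1$ such that, for $\zeta\in\cG_{\delta_*}$ and $u_o\in\cU_{\delta_*}$, problem~\eqref{eq:main} has a solution $S^\zeta_tu_o$ with these properties.
\begin{enumerate}[label={\bf(S\arabic*)}]
\item\label{S1} $[S^\zeta_tu_o]\le K([u_o]+\tv(\zeta))$, and $S^\zeta_{t+s}u_o=S^\zeta_tS^\zeta_su_o$ whenever $S^\zeta_su_o\in\cU_{\delta_*}$.
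\item\label{S2} $\|S^\zeta_tu_o-S^\zeta_tu_o'\|_{\Lu(J_t)}\le L\,\|u_o-u_o'\|_{\Lu(J)}$ for every open interval $J$.
\item\label{S3} For every $\xi$, the function $y\mapsto S^\zeta_hu_o(\xi+hy)$ converges to $U^\sharp_\xi[u_o(\xi),u_o(\xi+)]$ in $\Lu(-\hat\lambda,\hat\lambda)$ as $h\to0+$.
\item\label{S4} Let $I$ be a bounded open interval and $\xi\in I$. Let $U^\flat$ solve the linear problem $\partial_tU+Df(u_o(\xi))\,\partial_xU=\gamma^\zeta(x,u_o(\xi))\,\omega$, $U(0)=u_o$. Then
\[
\|S^\zeta_hu_o-U^\flat(h)\|_{\Lu(I_h)}\le C\,h\,\big(\tv(u_o;I)+\omega(I)\big)^2 .
\]
\end{enumerate}
\end{theorem}

This is~\cite[Theorem~2.3]{CGH2}, which is stated on $\bar u+\Lu$ and with $J=\R$, together with two properties inherited from its front tracking construction. The first is the bound in~\ref{S1}, given by the Glimm functional, see~\cite[\S~4.2]{CGH1}. The second is the finite propagation speed. By truncation of the data, the latter gives~\ref{S2} and the extension to $\cU_{\delta_*}$.

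\begin{theorem}\label{thm:unique}
There exists $\delta_0>0$ such that the following holds for all $\zeta\in\cG_{\delta_0}$. Every orbit of $S^\zeta$ starting in $\cU_{\delta_0}$ is admissible. Every admissible solution with $u(t)\in\cU_{\delta_0}$ for all $t$ coincides with $S^\zeta_tu(0)$.
\end{theorem}

We turn to the dependence on $\zeta$. Let $B_r$ be the closed ball with center $\bar v=f(\bar u)$ and radius $r$. Fix a small $r$, so that $f$ has a smooth local inverse $g$ near $B_r$, with $g(\bar v)=\bar u$. A \emph{steady state} of $\zeta$ is a time independent solution with values in $g(B_r)$.

Given $r_o,\delta_1>0$, let $\cK^\zeta$ be the set of steady states $U$ with $f(U(-\infty))\in B_{r_o}$. Their graphs fill a tube around $\R\times\{\bar u\}$. The data whose orbits stay in this tube form the set
\[
\cX^\zeta=\big\{u_o\in\cU_{\delta_1}\colon\text{ for all }(t,x)\text{ there is }U\in\cK^\zeta\text{ with }S^\zeta_tu_o(x)=U(x)\big\}.
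\]
For $R>0$ we set, with $\tilde U$ ranging over the steady states of $\tilde\zeta$,
\begin{align*}
D_R(\zeta,\tilde\zeta)&=\sup_{u_o\in\cX^\zeta}\ \sup_{0\le t\le R}\ \frac1R\int_{-R}^R\big|S^\zeta_tu_o-S^{\tilde\zeta}_tu_o\big|\dd x\,,\\
d_R(\zeta,\tilde\zeta)&=\sup_{U\in\cK^\zeta}\ \inf_{\tilde U}\ \frac1R\int_{-R}^R|U-\tilde U|\dd x\,.
\end{align*}
We can now state the main theorem.

\begin{theorem}\label{thm:main}
There exist positive $\delta_1,r_o,\Lambda,C$ and $\delta\le\delta_1/3$ such that, for every $\zeta\in\cG_\delta$, the set $\cX^\zeta$ contains $\cU_\delta\cup\cK^\zeta$ and the following holds.
\begin{enumerate}[label={\bf(\arabic*)}]
\item For all $\tilde\zeta\in\cG_{\delta_1}$ and $R>0$,
\begin{equation}\label{eq:twosided}
D_R(\zeta,\tilde\zeta)\le C\,d_{\Lambda R}(\zeta,\tilde\zeta)^{1/3}
\qquad\text{and}\qquad
d_R(\zeta,\tilde\zeta)\le C\,D_{\Lambda R}(\zeta,\tilde\zeta)\,.
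\end{equation}
\item For any sequence $\zeta_k\in\cG_{\delta_1}$, these conditions are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $S^{\zeta_k}_tu_o\to S^\zeta_tu_o$ in $\Lloc$ for all $u_o\in\cX^\zeta$ and $t\ge0$;
\item every $U\in\cK^\zeta$ is the $\Lloc$ limit of a sequence $U_k$ of steady states of $\zeta_k$;
\item $D_R(\zeta,\zeta_k)\to0$ for all $R>0$.
\end{enumerate}
\end{enumerate}
Under \textbf{(f)} and \textbf{($\Xi$)}, neither of the exponents $1/3$ and $1$ in~\eqref{eq:twosided} can be increased.
\end{theorem}

When (a)--(c) hold we write $S^{\zeta_k}\to S^\zeta$. No convergence of $\zeta_k$ is assumed in this theorem.

The upper bound comes from an estimate which is useful in itself. For $c\in B_{r/2}$ and $-\infty\le a<b$, define the \emph{transfer map} $P_{a,b}(c)=V(b)$, where
\[
V(x)=c+\int_{[a,x[}\gamma^\zeta\big(y,g(V(y))\big)\dd\omega(y)\,.
\]
It sends the flux of a steady state at $a$ to its flux at $b$. Objects relative to $\tilde\zeta$ carry a tilde. Set $\|\phi\|_0=\sup_{B_{r/2}}|\phi|$ and $\|\phi\|_1=\|\phi\|_0+\Lip(\phi;B_{r/2})$.

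\begin{theorem}\label{thm:compare}
Let $\zeta,\tilde\zeta\in\cG_{\delta_1}$ and $u_o,\tilde u_o\in\cU_{\delta_1}$. Take any points $x_0<\dots<x_N$ and let $J=\left]x_0,x_N\right[$. Then, for all $t\ge0$,
\begin{align*}
\big\|S^\zeta_tu_o-S^{\tilde\zeta}_t\tilde u_o\big\|_{\Lu(J_t)}
\le{}& L\,\|u_o-\tilde u_o\|_{\Lu(J)}
+C\sum_{j=1}^N\int_{x_{j-1}}^{x_j}\big\|P_{x_{j-1},x}-\tilde P_{x_{j-1},x}\big\|_1\dd x\\
&+C\,t\sum_{j=1}^{N-1}\big\|P_{x_{j-1},x_j}-\tilde P_{x_{j-1},x_j}\big\|_0\,.
\end{align*}
\end{theorem}

For $N=1$ the last sum is empty and the bound is uniform in time.

The next result identifies the convergence of geometries that works for every junction condition. Let $Q^\zeta=\sum_{x\in\cI}|\Delta\zeta(x)|^2\,\delta_x$.

\begin{theorem}\label{thm:universal}
Let $\zeta\in\cG_\delta$, $\zeta_k\in\cG_{\delta_1}$ and $\zeta_k\to\zeta$ in $\Lloc$. If
\begin{equation}\label{eq:strict}
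|D\zeta_k|\wto|D\zeta|\qquad\text{and}\qquad Q^{\zeta_k}\wto Q^\zeta,
\end{equation}
then $S^{\zeta_k}\to S^\zeta$. For $\Xi=|z^+-z^-|\,e_1+|z^+-z^-|^2e_2$, condition~\eqref{eq:strict} is also necessary.

In particular, let $\mathcal P_k$ be locally finite partitions of $\R$ into intervals, such that the maximal length of the intervals meeting any given bounded set tends to $0$. Choose any $x_I\in I$ and define $\zeta_k$ by $\zeta_k(-\infty)=\zeta(-\infty)$ and $D\zeta_k=\sum_{I\in\mathcal P_k}D\zeta(I)\,\delta_{x_I}$. Then $S^{\zeta_k}\to S^\zeta$.
\end{theorem}

Conversely, one can ask which junction conditions work for every $\Lu$ approximation. Let $T(z^+,z^-)(v)=v+\Xi(z^+,z^-,g(v))$.

\begin{theorem}\label{thm:cocycle}
The following statements are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item For $z_1,z_2,z_3$ near $\bar z$ and $v$ near $\bar v$,
\begin{equation}\label{eq:cocycle}
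T(z_3,z_2)\circ T(z_2,z_1)(v)=T(z_3,z_1)(v)\,.
\end{equation}
\item There is $\delta'>0$ such that, for all $\zeta,\tilde\zeta\in\cG_{\delta'}$ and $u_o,\tilde u_o\in\cU_{\delta'}$,
\begin{equation}\label{eq:L1}
\sup_{t\ge0}\big\|S^\zeta_tu_o-S^{\tilde\zeta}_t\tilde u_o\big\|_{\Lu(\R)}\le L\,\|u_o-\tilde u_o\|_{\Lu(\R)}+C\,\|\zeta-\tilde\zeta\|_{\Lu(\R)}\,.
\end{equation}
\item There is $\delta'>0$ such that $S^{\zeta_k}_tu_o\to S^\zeta_tu_o$ in $\Lloc$ whenever $t\ge0$, $u_o\in\cU_{\delta'}$, $\zeta_k,\zeta\in\cG_{\delta'}$ and $\|\zeta_k-\zeta\|_{\Lu(\R)}\to0$.
\end{enumerate}
\end{theorem}

Finally, we count the junctions needed to reach a given accuracy. Say that $\Xi$ has \emph{finite rank} if the span of the functions $H(z,\nu,\cdot)$, $|\nu|=1$, has dimension bounded uniformly in $z$. This is so when $\Xi$ is differentiable, when $m=1$, and when $\Xi$ depends on $z^\pm$ only through $|z^+-z^-|$. Hence it is so in all the examples of~\cite{CGH1}.

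\begin{theorem}\label{thm:rate}
For all $\zeta\in\cG_\delta$ and $\eta\in\left]0,\delta\right]$ there is a piecewise constant $\zeta_\eta$ with
\[
\tv(\zeta_\eta)\le\tv(\zeta)\,,\qquad\sup|\zeta_\eta-\zeta|\le2\eta\,,\qquad\sup_{R>0}D_R(\zeta,\zeta_\eta)\le C\,\big(\eta+\sigma(\eta)\big)\,.
\]
It has at most $C\eta^{-m}$ jumps, and at most $C/\eta$ jumps if $\Xi$ has finite rank.

On the other hand, assume that some $U\in\cK^\zeta$ is $\Ck1$ and non constant on a subinterval of $\left]-R,R\right[$. Then there is $c>0$ such that $D_{\Lambda R}(\zeta,\tilde\zeta)\ge c/N$ for every piecewise constant $\tilde\zeta\in\cG_{\delta_1}$ with at most $N$ jumps, $N\ge1$.
\end{theorem}

Thus the optimal rate is $1/N$ when $\Xi$ has finite rank and $\sigma(s)\le Cs$, for instance when $\Xi$ is smooth. We make no claim on the optimality of $\eta^{-m}$ in the general case.

\section{Applications}\label{sec:appl}

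In \S~\ref{sec:curved} and \S~\ref{sec:section} we take $u=(\rho,q)$ and $f(u)=(q,\,q^2/\rho+p(\rho))$, with $p\in\Ck4$, $p'>0$ and $p''\ge0$. The state $\bar u$ is subsonic, so that \textbf{(f)} holds.

\subsection{Gas in a Curved Pipe}\label{sec:curved}

Let $\Gamma$ be a plane curve parametrized by arc length, and let $\zeta=\Gamma'$. We use the kink condition of Holden and Risebro~\cite{HR} in the form given in~\cite[\S~3.1]{CGH1}, that is $\Xi=(0,-\alpha|z^+-z^-|q)$ with $\alpha>0$. Define the cumulated curvature and the related distance by
\[
\varkappa(x)=|D\Gamma'|(\left]-\infty,x\right[)\,,\qquad
k_R(\Gamma,\tilde\Gamma)=\inf_{c\in\R}\frac1R\int_{-R}^R|\varkappa-\tilde\varkappa-c|\dd x\,.
\]

\begin{theorem}\label{thm:pipe}
For pipes with $\Gamma',\tilde\Gamma'\in\cG_\delta$ we have $D_R\le C\,k_{\Lambda R}$ and $k_R\le C\,d_R$. In this class, $S^{\Gamma_j'}\to S^{\Gamma'}$ if and only if $|D\Gamma_j'|\wto|D\Gamma'|$.
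\end{theorem}

For example, let $\Gamma_j$ have $j$ equally spaced kinks in $[0,1]$, with angles $\pm\kappa/j$ of alternating sign and $\kappa$ small. These pipes converge to a straight one, and their directions converge uniformly. The flows converge instead to the flow in a pipe that contains a circular arc of curvature $\kappa$.

\subsection{Gas in a Pipe with Varying Section}\label{sec:section}

Let $\zeta=a$ be the section. For smooth $a$, the model is $\partial_tu+\partial_xf(u)=-(a'/a)\,(q,\,q^2/\rho)$. A smooth junction condition is \emph{consistent} with it if $\partial_1\Xi(a,a,u)=-a^{-1}(q,\,q^2/\rho)$. Four conditions are compared in~\cite[\S~3.2]{CGH1}. Conditions [L], [p] and [P] impose the continuity of $aq$ and, respectively, of $a(q^2/\rho+p)$, of $p$ and of $q^2/\rho+p$. In condition [S], the map $T(a^+,a^-)$ is the flow from $a^-$ to $a^+$ of
\begin{equation}\label{eq:S}
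\frac{\mathrm d}{\mathrm da}f(u)=-\frac1a\,\Big(q,\,\frac{q^2}\rho\Big).
\end{equation}
As observed in~\cite{CGH1}, there are infinitely many consistent conditions. Stability selects one of them.

\begin{theorem}\label{thm:section}
Each of {\rm[L], [p], [P], [S]} satisfies~\eqref{eq:L1}. Near $(\bar a,\bar a,\bar u)$, condition {\rm[S]} is the only smooth consistent condition with property {\rm(c)} of Theorem~\ref{thm:cocycle}.
\end{theorem}

When $\zeta$ is scalar and $\Xi$ is smooth and satisfies~\eqref{eq:cocycle}, one may regard $\zeta$ as a further unknown in a strictly hyperbolic non conservative system. Then~\eqref{eq:L1} corresponds to the Lipschitz estimate of Bianchini and Bressan~\cite{BB} for that system. For $m>1$ the enlarged system is not strictly hyperbolic.

\subsection{General Non Conservative Products}

The choice $\Xi=G(z^+,u)-G(z^-,u)$ gives a meaning to $\partial_tu+\partial_xf(u)=D_zG(\zeta,u)\,D\zeta$, see~\cite[\S~3.4]{CGH1}. The exponent $1/3$ is attained in this class, even with a linear flux and Lipschitz geometries.

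\begin{proposition}\label{prop:sharp}
Let $n=3$, $m=2$ and $f(u)=(-u_1,u_2,2u_3)$. There is a $\Xi$ of the above form, satisfying \textbf{($\Xi$)}, with the following property. For every $\Lambda\ge3$ and every small $\delta$, there are $c>0$ and Lipschitz geometries $\zeta_\eps\in\cG_\delta$, defined for small $\eps\ge0$, such that
\[
D_1(\zeta_0,\zeta_\eps)\ge c\,\eps\qquad\text{and}\qquad d_\Lambda(\zeta_0,\zeta_\eps)\le\eps^3/c\,.
\]
\end{proposition}

\section{Technical Details}\label{sec:proofs}

\subsection{Preliminary Results}

Let $\pi$ be the projection of $\R^n$ onto $B_r$, and set $F(x,v)=\gamma^\zeta(x,g(\pi v))$. Below, $\|\cdot\|_\infty$ and $\Lip$ refer to the whole of $\R^n$. By \textbf{($\Xi$)} we have $\|\Xi(z^+,z^-,\cdot)\|_{\Ck1}\le C|z^+-z^-|$. Hence there is $C_0$ such that
\[
\|F(x,\cdot)\|_\infty+\Lip F(x,\cdot)\le C_0\qquad\text{for all }x\,.
\]
We reduce $\delta_*$ so that $C_0\delta_*\le\min\{1/4,\,r/8\}$ and all the orbits in Theorem~\ref{thm:known} take values in $g(B_{r/8})$. For an interval $I$ of any type and $c\in\R^n$, the contraction principle gives a unique bounded solution to
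\[
V(x)=c+\int_{I\cap\,]-\infty,x[}F(y,V(y))\dd\omega(y)\,.
\]
Set $P_I(c)=V(+\infty)$. Then $P_{[a,b[}$ extends $P_{a,b}$ to $\R^n$, and we keep the notation $P_{a,b}$ for it. For $v\in\BV(\R;\R^n)$, the measure
\[
\cR v=Dv-F(\cdot,v)\,\omega
\]
quantifies how far $v$ is from being the flux of a steady state. Its atoms are $\cR v(\{x\})=v(x+)-P_{\{x\}}(v(x))$.

\begin{lemma}\label{lem:ode}
We have $\|P_I-\id\|_\infty\le C_0\,\omega(I)$ and $\Lip(P_I-\id)\le2C_0\,\omega(I)$. The map $P_I$ is a bijection of $\R^n$, and both $P_I$ and $P_I^{-1}$ are $2$--Lipschitz. If $I'$ is adjacent to $I$ on the right, then $P_{I\cup I'}=P_{I'}\circ P_I$. Moreover, for $v\in\BV$,
\begin{align}
|v(b)-P_{a,b}v(a)|&\le2\,|\cR v|(\left[a,b\right[)\,,\label{eq:R1}\\
\big|v(b)-P_{a,b}v(a)-\cR v(\left[a,b\right[)\big|&\le C\int_{[a,b[}|\cR v|(\left[a,y\right[)\dd\omega(y)\,.\label{eq:R2}
\end{align}
\end{lemma}

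\begin{proof}
Since $C_0\,\omega(\R)\le1/4$, two solutions satisfy $\sup|V-V'|\le2|c-c'|$. This gives the bounds on $P_I-\id$, and hence the invertibility of $P_I$. The composition rule follows from uniqueness. The function $e(x)=v(x)-P_{a,x}v(a)$ satisfies
\[
e(x)=\cR v(\left[a,x\right[)+\int_{[a,x[}\big(F(y,v(y))-F(y,v(y)-e(y))\big)\dd\omega(y)\,.
\]
Taking the supremum over $[a,b]$ gives~\eqref{eq:R1}. Inserting~\eqref{eq:R1} in the integral gives~\eqref{eq:R2}.
\end{proof}

In particular, $g(P_{-\infty,x}(c))$ is a steady state for each $c\in B_{r/2}$. Every steady state $U$ satisfies $f(U(b))=P_{a,b}f(U(a))$.

If $t\mapsto w(t)$ is Lipschitz for the $\Lu(\R)$ distance, then it has for a.e.\ $t$ a weak$*$ derivative $\dot w(t)$, which is a finite measure. We have $\partial_tw=\mathrm dt\otimes\dot w(t)$ and $|\partial_tw|=\mathrm dt\otimes|\dot w(t)|$, see~\cite[\S~2.5]{AFP}. We say that $w$ \emph{has speed $\lambda$ at $(\tau,\xi)$} if, as $h\to0+$,
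\[
w(\tau+h,\xi+hy)\ \longrightarrow\ W_{\tau,\xi}(y):=\begin{cases}w(\tau,\xi)&y<\lambda\\ w(\tau,\xi+)&y>\lambda\end{cases}\qquad\text{in }\Lloc(\mathrm dy)\,.
\]

\begin{lemma}\label{lem:blowup}
Let $u$ be a solution with values in $g(B_r)$ and with $\sup_t\tv(u(t))\le C$. Let $\cC\supseteq\cI$ be countable. Then $\|u(t)-u(s)\|_{\Lu}\le C|t-s|$ and $\dot u(t)=-\cR f(u(t))$. Moreover, for a.e.\ $\tau$:
\begin{enumerate}[label={\rm(\roman*)}]
\item at each $\xi\in\cC$, $u$ has speed $0$ and $\cR f(u(\tau))(\{\xi\})=0$;
\item at each $\xi\notin\cC$, $u$ has a speed $\lambda$, with $|\lambda|<\hat\lambda$ and $\Delta f(u)=\lambda\,\Delta u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation reads $\partial_tu=-\mathrm dt\otimes\cR f(u(t))$, which gives the first two claims. We recall the structure theorem~\cite[Theorem~2.6]{Bressan}, see also~\cite[\S~2]{BDL}. It applies to functions that are Lipschitz in $\Lu$ and have uniformly bounded variation in $x$. For a.e.\ $\tau$ and \emph{every} $\xi$, the rescalings $u(\tau+hs,\xi+hy)$ converge to the jump between $u(\tau,\xi\pm)$ traveling with some finite speed $\lambda$. The convergence holds in $\Lloc(\R^2)$, and in $\Lloc(\R)$ at $s=1$. If the two states coincide we take $\lambda=0$.

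If $\xi\notin\cI$, the rescaled source tends to zero, because $\omega(\{\xi\})=0$. This gives $\Delta f(u)=\lambda\Delta u$, hence also $|\lambda|<\hat\lambda$.

Fix now $\xi\in\cC$. A $\BV$ function of two variables has one sided traces at a.e.\ point of the line $x=\xi$, see~\cite[Theorem~3.77]{AFP}. So the speed is $0$ for a.e.\ $\tau$. Test the equation with $\varphi(t)\psi((x-\xi)/\eps)$, where $\psi(0)=1$, and let $\eps\to0$. We get $\int\varphi(t)\,\cR f(u(t))(\{\xi\})\dd t=0$ for all $\varphi$. Since $\cC$ is countable, (i) follows.
\end{proof}

\subsection{An Error Estimate and Uniqueness}

Fix $\delta_0\le\delta_*/(2K)$, small enough for the local theory of the Riemann problem to apply.

\begin{proposition}\label{prop:error}
Let $\zeta\in\cG_{\delta_0}$, let $J$ be a bounded open interval, and let $w\colon[0,t]\to\cU_{\delta_0}$ be Lipschitz in $\Lu$. Set $\mu(\tau)=\dot w(\tau)+\cR f(w(\tau))$. Assume that, for a.e.\ $\tau$ and all $\xi\in J$, $w$ has a speed in $]-\hat\lambda,\hat\lambda[$ at $(\tau,\xi)$. Define
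\[
E(\tau,\xi)=\int_{-\hat\lambda}^{\hat\lambda}\Big|W_{\tau,\xi}-U^\sharp_\xi[w(\tau,\xi),w(\tau,\xi+)]\Big|\dd y\,,
\]
and let $e$ be an integrable function with $\sum_{\xi\in J}E(\tau,\xi)\le e(\tau)$ for a.e.\ $\tau$. Then
\[
\|w(t)-S^\zeta_tw(0)\|_{\Lu(J_t)}\le C\int_0^t\big(|\mu(\tau)|(J)+e(\tau)\big)\dd\tau\,.
\]
\end{proposition}

\begin{proof}
Write $S=S^\zeta$ and $\psi(\tau)=\|S_{t-\tau}w(\tau)-S_tw(0)\|_{\Lu(J_t)}$. By~\ref{S1} and~\ref{S2},
\[
|\psi(\tau+h)-\psi(\tau)|\le L\,\|w(\tau+h)-S_hw(\tau)\|_{\Lu(J_h)}\,.
\]
So $\psi$ is Lipschitz, and it is enough to prove that for a.e.\ $\tau$
\begin{equation}\label{eq:localerror}
\limsup_{h\to0+}\frac1h\|w(\tau+h)-S_hw(\tau)\|_{\Lu(J_h)}\le C\,|\mu(\tau)|(J)+e(\tau)\,.
\end{equation}
Take $\tau$ at which the assumptions hold, and which is a Lebesgue point of both $s\mapsto|\mu(s)|(J)$ and $\mathcal V(s)=\tv(w(s);J)$. Given $\eps>0$, cut $J$ at finitely many points $\xi_i$ into open intervals $I^i$ such that
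\[
\eps_i:=\tv(w(\tau);I^i)+\omega(I^i)\le\eps\,.
\]
Up to finitely many points, $J_h$ is the disjoint union of the intervals $I^i_h$ and $Y^i(h)=\,]\xi_i-\hat\lambda h,\xi_i+\hat\lambda h[$. By~\ref{S3}, the intervals $Y^i(h)$ contribute $\sum_iE(\tau,\xi_i)\le e(\tau)$ to~\eqref{eq:localerror}.

To treat $I^i_h$ we first bound the variation of $w(\tau+h)$ there. By lower semicontinuity, and since the speeds lie in $]-\hat\lambda,\hat\lambda[$,
\[
\liminf_{h\to0+}\tv(w(\tau+h);I^i_h)\ge\tv(w(\tau);I^i)\,,\qquad
\liminf_{h\to0+}\tv(w(\tau+h);Y^i(h))\ge|\Delta w(\tau,\xi_i)|\,.
\]
The right hand sides add up to $\mathcal V(\tau)$, while the variations on the left add up to at most $\mathcal V(\tau+h)$. Fix $y_i\in I^i$ and let $w_i=w(\tau,y_i)$. Using also the $\Lu$ continuity of $w$, we deduce
\begin{equation}\label{eq:beta}
\tv(w(\tau+h);I^i_h)\le\eps_i+\beta(h)\,,\qquad\sup_{I^i_h}|w(\tau+h)-w_i|\le2\eps_i+\beta(h)\,,
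\end{equation}
where $\beta(h)=|\mathcal V(\tau+h)-\mathcal V(\tau)|+o(1)$. The function $\beta$ is bounded and $h^{-1}\int_0^h\beta\to0$.

Let $A=Df(w_i)$, and let $U^\flat$ be as in~\ref{S4} for the datum $w(\tau)$ and the point $y_i$. The difference $Z(s)=w(\tau+s)-U^\flat(s)$ vanishes at $s=0$ and solves $\partial_sZ+A\partial_xZ=\mathrm ds\otimes M_s$, where
\[
M_s=\mu(\tau+s)+\partial_x\big(Aw-f(w)\big)+\big(\gamma^\zeta(x,w)-\gamma^\zeta(x,w_i)\big)\,\omega
\]
and $w=w(\tau+s)$. By~\eqref{eq:beta}, $|M_s|(I^i_s)\le|\mu(\tau+s)|(I^i)+C\eps_i^2+C\beta(s)$. Testing each characteristic component of $Z$ with functions that are constant along its characteristics, we get
\[
\|Z(h)\|_{\Lu(I^i_h)}\le C\int_0^h|M_s|(I^i_s)\dd s\,.
\]
Together with~\ref{S4}, this shows that the intervals $I^i_h$ contribute at most $C|\mu(\tau)|(J)+C\sum_i\eps_i^2$ to~\eqref{eq:localerror}. Since $\sum_i\eps_i^2\le2\delta_0\,\eps$ and $\eps$ is arbitrary, \eqref{eq:localerror} follows.
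\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We use Lemma~\ref{lem:blowup} with $\cC=\cI$. An orbit starting in $\cU_{\delta_0}$ stays in $\cU_{\delta_*}$. By~\ref{S3}, for a.e.\ $\tau$ and all $\xi\notin\cI$, the Lax solution with data $u(\tau,\xi\pm)$ coincides with the single jump $W_{\tau,\xi}$. So this jump satisfies the Lax inequalities.

Conversely, let $u$ be admissible with values in $\cU_{\delta_0}$. Then $\mu=0$. For a.e.\ $\tau$, the profile $W_{\tau,\xi}$ is constant or an admissible shock or contact discontinuity if $\xi\notin\cI$. It is a stationary jump satisfying~\eqref{eq:junction} if $\xi\in\cI$. In both cases $E=0$, and Proposition~\ref{prop:error} gives $u(t)=S^\zeta_tu(0)$.
\end{proof}

A steady state has no jumps outside $\cI$. Hence the steady states in $\cU_{\delta_0}$ are fixed points of $S^\zeta$.

\subsection{Traces at a Fixed Point}

Estimates on traces along non characteristic curves are known for other classes of balance laws, see~\cite{CG}. We deduce the one we need from Theorem~\ref{thm:known}, by adding an equation that records the trace.

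\begin{lemma}\label{lem:trace}
There exist $\delta_2\in\left]0,\delta_0\right]$ and $\Lambda_0$ such that, for $\zeta\in\cG_{\delta_2}$, $u_o,u_o'\in\cU_{\delta_2}$, $\xi\in\R$ and $t>0$,
\[
\int_0^t\big|S^\zeta_su_o(\xi)-S^\zeta_su_o'(\xi)\big|\dd s\le C\int_{\xi-\Lambda_0t}^{\xi+\Lambda_0t}|u_o-u_o'|\dd x\,.
\]
\end{lemma}

\begin{proof}
Fix $i\in\{1,\dots,n\}$. Consider the unknown $(u,y)\in\R^{n+1}$ and the parameter $(z,b)\in\R^{m+1}$, with flux and junction condition
\[
\big(f(u),\,\hat\lambda y\big)\,,\qquad\big(\Xi(z^+,z^-,u),\ (b^+-b^-)(u_i-\bar u_i)\big)\,.
\]
This system satisfies \textbf{(f)} and \textbf{($\Xi$)} near $(\bar u,0)$ and $(\bar z,0)$, so Theorems~\ref{thm:known} and~\ref{thm:unique} apply to it. Take the geometry $(\zeta,\kappa\chi_{]\xi,+\infty[})$ and the datum $(u_o,0)$. If $\kappa>0$ and $\delta_2$ are small, independently of $\xi$, then the orbit $(u,y)$ is admissible and $u(t)\in\cU_{\delta_0}$.

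The component $u$ solves~\eqref{eq:main}. Its jumps outside $\cI\cup\{\xi\}$ have speed smaller than $\hat\lambda$, so they belong to one of the first $n$ families and satisfy the Lax inequalities. If $\xi\notin\cI$, then $u(t)$ is continuous at $\xi$ for a.e.\ $t$, by Lemma~\ref{lem:blowup}(i). Thus $u(t)=S^\zeta_tu_o$ by Theorem~\ref{thm:unique}.

The component $y$ solves $\partial_ty+\hat\lambda\partial_xy=\kappa\,(u_i(t,\xi)-\bar u_i)\,\delta_\xi$ with $y(0)=0$. Therefore
\[
y(t,x)=\frac\kappa{\hat\lambda}\Big(u_i\Big(t-\frac{x-\xi}{\hat\lambda},\xi\Big)-\bar u_i\Big)\qquad\text{for a.e. }x\in\,]\xi,\xi+\hat\lambda t[\,.
\]
Let $(u',y')$ be the orbit of $(u_o',0)$. The $\Lu$ norm of $y(t)-y'(t)$ on this interval equals $\kappa\int_0^t|u_i-u_i'|(s,\xi)\dd s$. We conclude by~\ref{S2} for the enlarged system, summing over $i$.
\end{proof}

From now on $2K\delta_1\le\delta_2$ and $\Lambda=\max\{\Lambda_0,\hat\lambda\}+3$. Let $u=S^\zeta u_o$, with $\zeta\in\cG_{\delta_1}$ and $u_o\in\cU_{\delta_1}$. Lemma~\ref{lem:trace} with $u_o'=S^\zeta_hu_o$ gives
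\begin{equation}\label{eq:time1}
\int_0^{+\infty}|u(t+h,x)-u(t,x)|\dd t\le C\,h\qquad\text{for all }x\in\R,\ h>0\,.
\end{equation}
Integrating over an open interval $I$ and letting $h\to0$, we find $|\partial_tu|(\left]0,+\infty\right[\times I)\le C|I|$. Hence
\begin{equation}\label{eq:time2}
\int_0^{+\infty}\big|\cR f(u(t))\big|(B)\dd t\le C\,|B|\qquad\text{for every Borel set }B\subseteq\R\,.
\end{equation}

\subsection{Comparison of Two Geometries}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $u=S^\zeta u_o$ and $v=f(u)$. Let $\cC$ consist of the points $x_j$ and of the jump points of $\zeta$ and $\tilde\zeta$. We consider only times for which Lemma~\ref{lem:blowup} holds for $u$ with this $\cC$.

\paragraph{Step 1: Change of unknown.}
For $x\in\left]x_{j-1},x_j\right]$ define
\[
\Theta_x=\tilde P_{x_{j-1},x}\circ P_{x_{j-1},x}^{-1}\,,\qquad\vartheta(x)=\big\|P_{x_{j-1},x}-\tilde P_{x_{j-1},x}\big\|_1\,.
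\]
Outside $\left]x_0,x_N\right]$ let $\Theta_x=\id$ and $\vartheta=0$. Set
\[
\tilde v(t,x)=\Theta_x(v(t,x))\,,\qquad w=g(\tilde v)\,.
\]
For $x_{j-1}<a<b\le x_j$, the composition rule gives
\begin{equation}\label{eq:intertwine}
\Theta_b\circ P_{a,b}=\tilde P_{a,b}\circ\Theta_a\,.
\end{equation}
By Lemma~\ref{lem:ode} we have $\Lip\Theta_x\le4$ and
\begin{align*}
\|\Theta_b-\Theta_a\|_\infty+|\vartheta(b)-\vartheta(a)|&\le C\,(\omega+\tilde\omega)(\left[a,b\right[)\,,\\
\|\Theta_b-\id\|_\infty+\vartheta(b)&\le C\,(\omega+\tilde\omega)(\left[x_{j-1},b\right[)\,.
\end{align*}
Hence $w$ is left continuous in $x$, Lipschitz in $\Lu$, and $[w(t)]\le C\delta_1$ independently of $N$. We choose $\delta_1$ so that $C\delta_1\le\delta_0$. The maps $\Theta_x$ have uniform one sided limits in $x$, and they are continuous in $x$ outside $\cC$. Since $u$ has speed $0$ on $\cC$, the function $w$ has everywhere the same speed as $u$.

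The map $\phi_x=\Theta_x-\id$ equals $(\tilde P_{x_{j-1},x}-P_{x_{j-1},x})\circ P_{x_{j-1},x}^{-1}$, and $P^{-1}_{x_{j-1},x}(B_{r/4})\subseteq B_{r/2}$. So on $B_{r/4}$ its supremum and its Lipschitz constant are at most $2\vartheta(x)$. Writing $w-u=\int_0^1Dg(v+s\phi_x(v))\dd s\;\phi_x(v)$, we obtain
\begin{equation}\label{eq:Psi}
w-u=\Psi_x(u)\,,\qquad\text{where}\quad\sup|\Psi_x|+\Lip\Psi_x\le C\,\vartheta(x)\quad\text{on }g(B_{r/4})\,.
\end{equation}
We shall apply Proposition~\ref{prop:error} to $w$ and $\tilde\zeta$. Since $\dot u=-\cR v$, the residual is
\[
\mu=(\dot w-\dot u)+(\tilde\cR\tilde v-\cR v)\,.
\]

\paragraph{Step 2: The time derivative.}
By lower semicontinuity, \eqref{eq:Psi} and~\eqref{eq:time1},
\begin{equation}\label{eq:step2}
\int_0^t|\dot w-\dot u|(J)\dd\tau\le\liminf_{h\to0+}\frac Ch\int_J\vartheta(x)\int_0^t|u(\tau+h,x)-u(\tau,x)|\dd\tau\dd x\le C\int_J\vartheta\dd x\,.
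\end{equation}

\paragraph{Step 3: The space derivative.}
We fix a time and omit it. Let $x_{j-1}<a<b\le x_j$. By~\eqref{eq:intertwine},
\[
\big(\tilde v(b)-\tilde P_{a,b}\tilde v(a)\big)-\big(v(b)-P_{a,b}v(a)\big)=\phi_b(v(b))-\phi_b(P_{a,b}v(a))\,.
\]
Introduce the finite measure $\Pi=|\cR v|\otimes\omega+|\tilde\cR\tilde v|\otimes\tilde\omega$ on $\R^2$. Then~\eqref{eq:R1} and~\eqref{eq:R2} give
\[
\big|(\tilde\cR\tilde v-\cR v)(\left[a,b\right[)\big|\le C\,\vartheta(b)\,|\cR v|(\left[a,b\right[)+C\,\Pi\big(\{(y',y)\colon a\le y'<y<b\}\big)\,.
\]
Apply this to the pieces of a partition of $\left[a,b\right[$ with mesh $\ell$, add, and let $\ell\to0$. The last terms add up to at most $C\,\Pi(\{0<y-y'<\ell\})$, which tends to $0$. The first terms converge to $C\int_{[a,b[}\vartheta\dd|\cR v|$, because $\vartheta$ is continuous outside $\cC$ and $|\cR v|(\cC)=0$. Since $a$ and $b$ are arbitrary,
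\begin{equation}\label{eq:step3a}
|\tilde\cR\tilde v-\cR v|\le C\,\vartheta\,|\cR v|\qquad\text{as measures on }J\setminus\{x_1,\dots,x_{N-1}\}\,.
\end{equation}
At an interior point $x_j$ we have $v(x_j+)=P_{\{x_j\}}v(x_j)$, hence $\tilde v(x_j+)=\tilde P_{\{x_j\}}v(x_j)$. Therefore
\begin{equation}\label{eq:step3b}
\big|\tilde\cR\tilde v(\{x_j\})\big|=\big|\tilde P_{\{x_j\}}v(x_j)-\tilde P_{\{x_j\}}\tilde v(x_j)\big|\le2\,\big|\phi_{x_j}(v(x_j))\big|\,.
\end{equation}

\paragraph{Step 4: The jumps.}
Here $U^\sharp$ refers to $\tilde\zeta$. Properties~\ref{S2} and~\ref{S3}, applied to Riemann data, give
\begin{equation}\label{eq:RPlip}
\big\|U^\sharp_\xi[w^-,w^+]-U^\sharp_\xi[w^-,\hat w]\big\|_{\Lu(-\hat\lambda,\hat\lambda)}\le C\,|w^+-\hat w|\,.
\end{equation}
Let $u^\pm$ and $w^\pm$ be the one sided limits at $\xi\in J$.

If $\xi\in\cC$, the speed is $0$. Take $\hat w=g(\tilde P_{\{\xi\}}f(w^-))$, so that $U^\sharp_\xi[w^-,\hat w]$ is a stationary jump. By~\eqref{eq:RPlip}, $E\le C|\tilde\cR\tilde v(\{\xi\})|$. This is bounded by~\eqref{eq:step3b} at the points $x_j$. By~\eqref{eq:step3a}, it vanishes at the other points of $\cC$.

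Let $\xi\notin\cC$. If $u^+=u^-$, then $E=0$. Otherwise $u^+=\mathcal S_i(s)(u^-)$ for some $i$, where $\mathcal S_i$ is the $i$--th Hugoniot curve and $|s|\le C|\Delta u|$. Recall from~\cite[Chapter~5]{Bressan} that $\mathcal S_i(s)(u)$ and the shock speed are $\Ck2$ in $(s,u)$. Moreover, whether the jump is admissible depends only on $i$ and on the sign of $s$. Take $\hat w=\mathcal S_i(s)(w^-)$. Then $U^\sharp_\xi[w^-,\hat w]$ is a single jump, whose speed differs from that of $(u^-,u^+)$ by at most $C|w^--u^-|\le C\vartheta(\xi)$. Since $\mathcal S_i(0)=\id$, and by~\eqref{eq:Psi},
\[
|\hat w-w^--\Delta u|\le C\,|s|\,|w^--u^-|\le C\,\vartheta(\xi)\,|\Delta u|\,,\qquad|w^+-w^--\Delta u|\le C\,\vartheta(\xi)\,|\Delta u|\,.
\]
So~\eqref{eq:RPlip} gives $E\le C\vartheta(\xi)|\Delta u|\le C\vartheta(\xi)\,|\cR v|(\{\xi\})$. We can therefore take
\[
e(\tau)=C\int_J\vartheta\dd|\cR v(\tau)|+C\sum_{j=1}^{N-1}\big|\phi_{x_j}(v(\tau,x_j))\big|\,.
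\]

\paragraph{Step 5: Conclusion.}
By Step~3, $|\tilde\cR\tilde v-\cR v|(J)$ is bounded by the same expression. By~\eqref{eq:time2}, the time integral of its first term is at most $C\int_J\vartheta\dd x$. By~\eqref{eq:Psi}, $\|w(\tau)-u(\tau)\|_{\Lu}\le C\int_J\vartheta\dd x$ for all $\tau$. Now Proposition~\ref{prop:error}, \eqref{eq:step2} and~\ref{S2} yield
\begin{equation}\label{eq:refined}
\big\|S^\zeta_tu_o-S^{\tilde\zeta}_t\tilde u_o\big\|_{\Lu(J_t)}\le L\|u_o-\tilde u_o\|_{\Lu(J)}+C\int_J\vartheta\dd x+C\sum_{j=1}^{N-1}\int_0^t\big|\phi_{x_j}(v(\tau,x_j))\big|\dd\tau .
\end{equation}
The theorem follows, since $|\phi_{x_j}|\le\|P_{x_{j-1},x_j}-\tilde P_{x_{j-1},x_j}\|_0$ on $B_{r/4}$.
\end{proof}

\subsection{Solutions and Steady States}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $V_c(x)=P_{-\infty,x}(c)$, so that $\cK^\zeta=\{g(V_c)\colon c\in B_{r_o}\}$. For $c\in B_{r_o}$ we have $[g(V_c)]\le C(r_o+\delta)$. For $u_o\in\cU_\delta$, \ref{S1} gives $|P^{-1}_{-\infty,x}f(S^\zeta_tu_o(x))-\bar v|\le C\delta$. Choosing first $r_o$ and then $\delta$ small, we obtain $\cU_\delta\cup\cK^\zeta\subseteq\cX^\zeta$.

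\paragraph{Step 1: The upper bound.}
Let $u_o\in\cX^\zeta$, $t\le R$ and $d=d_{\Lambda R}(\zeta,\tilde\zeta)$. Take an integer $N\ge2\Lambda$ and set
\[
\ell=\frac{2\Lambda R}{N+1}\le R\,,\qquad y_j=-\Lambda R+j\ell\,,\qquad x_j=y_j+s\quad(j=0,\dots,N)\,,
\]
where $s\in\left]0,\ell\right[$. Then $J_t\supseteq\left]-R,R\right[$ and $\int_J\vartheta\dd x\le C\ell$. We shall average~\eqref{eq:refined}, with $\tilde u_o=u_o$, over $s$.

Let $c(\tau,x)=P^{-1}_{-\infty,x}v(\tau,x)$, which lies in $B_{r_o}$. Then $\phi_{x_j}(v(\tau,x_j))=G_j(c(\tau,x_j))$, where
\[
G_j(c)=\tilde P_{x_{j-1},x_j}V_c(x_{j-1})-V_c(x_j)=\big(\tilde P_{x_{j-1},x_j}-P_{x_{j-1},x_j}\big)\big(V_c(x_{j-1})\big)\,.
\]
By Lemma~\ref{lem:ode}, $\sum_j\Lip G_j\le C$. By~\eqref{eq:R1} and~\eqref{eq:time2},
\[
\int_0^t|c(\tau,x_j)-c(\tau,y_j)|\dd\tau\le C\int_0^t|\cR v(\tau)|(\left[y_j,x_j\right[)\dd\tau\le C\ell\,.
\]
So, at the total cost $C\ell$, we may replace $c(\tau,x_j)$ with $c(\tau,y_j)$, which does not depend on $s$. For any steady state $\tilde U$ of $\tilde\zeta$,
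\[
|G_j(c)|\le2\,\big|V_c-f(\tilde U)\big|(x_{j-1})+\big|V_c-f(\tilde U)\big|(x_j)\,.
\]
Integrate in $s$ and then take the infimum over $\tilde U$. For each fixed $c\in B_{r_o}$ this gives $\ell^{-1}\int_0^\ell|G_j(c)|\dd s\le CRd/\ell$. We sum over $j$ and integrate over $\tau\in[0,t]$, obtaining
\[
D_R(\zeta,\tilde\zeta)\le\frac CR\Big(\ell+N\,R\,\frac{Rd}\ell\Big)\le C\Big(\frac1N+N^2d\Big)\,.
\]
Since $d\le C$, we can take $N\ge2\Lambda$ comparable to $d^{-1/3}$. If $d=0$ we let $N\to+\infty$. This proves the first inequality in~\eqref{eq:twosided}.

\paragraph{Step 2: The lower bound.}
Let $U\in\cK^\zeta$ and $\tilde u(t)=S^{\tilde\zeta}_tU$. We claim that
\begin{equation}\label{eq:single}
\inf_{\tilde U}\frac1R\int_{-R}^R|U-\tilde U|\dd x\le C\,\eps\,,\qquad\text{where}\quad\eps=\sup_{t\le R}\frac1R\int_{-\Lambda R}^{\Lambda R}|\tilde u(t)-U|\dd x\,.
\end{equation}
Since $S^\zeta_tU=U$, this implies the second inequality in~\eqref{eq:twosided}.

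Apply Lemma~\ref{lem:trace} to the data $U$ and $\tilde u(s)$. For $|x|\le R$ and $s\le R$ we get
\[
\int_0^R|\tilde u(t+s,x)-\tilde u(t,x)|\dd t\le CR\,\eps\,.
\]
The time average $W(x)=R^{-1}\int_0^Rf(\tilde u(t,x))\dd t$ is a left continuous $\BV$ function with values in $B_{r/8}$. Integrating the last inequality in $s$, we find
\begin{equation}\label{eq:osc}
\frac1R\int_0^R\big|f(\tilde u(t,x))-W(x)\big|\dd t\le C\eps\qquad\text{for every }x\in[-R,R]\,.
\end{equation}
Averaging the equation in time gives
\[
\tilde\cR W=-\frac{\tilde u(R)-U}R\dd x+\Big(\frac1R\int_0^R\big(\tilde F(x,f(\tilde u))-\tilde F(x,W)\big)\dd t\Big)\,\tilde\omega\,.
\]
By~\eqref{eq:osc}, $|\tilde\cR W|(\left[-R,R\right[)\le C\eps$. Let $\tilde U$ be the steady state of $\tilde\zeta$ with $f(\tilde U(-R))=W(-R)$. By~\eqref{eq:R1}, $|W-f(\tilde U)|\le C\eps$ on $[-R,R]$. Since also $\int_{-R}^R|W-f(U)|\dd x\le CR\eps$, the claim follows.

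\paragraph{Step 3: The equivalence.}
Clearly (c) implies (a). Assume (a) and let $U\in\cK^\zeta$. The orbits are uniformly Lipschitz in time, so the convergence in (a) is locally uniform in $t$. Then~\eqref{eq:single} and a diagonal argument in $R$ give (b). Assume (b). The $\Lu(-R,R)$ distance from $U$ to the steady states of $\zeta_k$ is $1$--Lipschitz in $U$, and it tends to $0$ for each $U$ in the compact set $\cK^\zeta$. Hence $d_R(\zeta,\zeta_k)\to0$ for all $R$, and Step~1 gives (c).

\paragraph{Step 4: Optimality.}
We use Proposition~\ref{prop:sharp} and Theorem~\ref{thm:pipe}, whose proofs do not rely on this step. The former shows that $1/3$ cannot be increased. In the setting of the latter, let $\Gamma$ have a single kink at $0$, and let $\tilde\Gamma$ have the same kink at $\eps$. For each fixed $R$, the quantity $k_R$ is a positive multiple of $\eps$ when $\eps$ is small. So $d_1\ge c\,\eps$ for some $c>0$, while $D_\Lambda\le C\eps$. Hence the exponent $1$ cannot be increased.
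\end{proof}

\subsection{Approximations of a General $\zeta$}

We first compare $P_I$ with a single junction. Assume that $\omega(I)\le\eta$ and that $|\zeta-z|\le\eta$ on $I$. By \textbf{($\Xi$)}, $|F(y,c)-H(z,\nu(y),g(\pi c))|\le C\eta+\sigma(\eta)$ for $y\in I$. Since $|V-c|\le C\eta$ in the definition of $P_I$, we get
\begin{equation}\label{eq:expansion}
\Big|P_I(c)-c-\int_IH\big(z,\nu(y),g(\pi c)\big)\dd\omega(y)\Big|\le C\,\omega(I)\,\big(\eta+\sigma(\eta)\big)\,.
\end{equation}
For $I=\left[a,b\right[$, let $T_I(c)=c+\Xi(\zeta(b),\zeta(a),g(\pi c))$ and $\omega_I=\omega(I)$. Define
\[
\mathcal E^\zeta(I)=\min\Big\{\omega_I-\frac{Q^\zeta(I)}{\omega_I}\,,\ \ \omega_I^2+\omega_I\,\sigma(\omega_I)+\sqrt{\omega_I\big(\omega_I-|D\zeta(I)|\big)}\Big\},
\]
with $\mathcal E^\zeta(I)=0$ if $\omega_I=0$.

\begin{lemma}\label{lem:cell}
We have $\|P_I-T_I\|_\infty\le C\,\mathcal E^\zeta(I)$. Moreover, $\sum_I\mathcal E^\zeta(I)\to0$ along any sequence of partitions of a bounded interval into intervals of this type with mesh tending to $0$.
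\end{lemma}

\begin{proof}
Let $x\in I$ maximize $|\Delta\zeta|$. Both $P_I$ and $T_I$ are within $C\,\omega(I\setminus\{x\})$ of $P_{\{x\}}$. Since $Q^\zeta(I)\le\omega_I|\Delta\zeta(x)|$, the first bound in the minimum follows.

For the second bound let $\bar\nu=D\zeta(I)/\omega_I$. Then
\[
\int_I|\nu-\bar\nu|^2\dd\omega=\omega_I(1-|\bar\nu|^2)\le2\big(\omega_I-|D\zeta(I)|\big)\,.
\]
By \textbf{($\Xi$)}, $|T_I(c)-c-\omega_IH(\zeta(a),\bar\nu,g(\pi c))|\le\omega_I\sigma(\omega_I)$. We conclude by~\eqref{eq:expansion} with $\eta=\omega_I$, the Lipschitz continuity of $H$ and the Cauchy--Schwarz inequality.

Now fix $\eps>0$. Finitely many cells contain a jump of size at least $\eps$, and on them the first entry of the minimum tends to $0$ with the mesh. For a small mesh, all other cells have $\omega_I\le\eps$. Their total contribution is at most
\[
\omega(\R)\big(\eps+\sigma(\eps)\big)+\omega(\R)^{1/2}\Big(\sum_I\big(\omega_I-|D\zeta(I)|\big)\Big)^{1/2}.
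\]
The last sum tends to $0$ by the lower semicontinuity of the total variation. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Assume~\eqref{eq:strict}. For $x\notin\cI$ and $\eps>0$ we have $\limsup_k|\zeta_k(x)-\zeta(x)|\le2\,\omega([x-\eps,x+\eps])$, so $\zeta_k(x)\to\zeta(x)$. Let $I$ be bounded, with endpoints outside $\cI$. Then $|D\zeta_k|(I)$, $Q^{\zeta_k}(I)$ and $D\zeta_k(I)$ converge to the corresponding quantities for $\zeta$. Marking by $k$ the maps relative to $\zeta_k$, we get $T^k_I\to T_I$ uniformly and $\mathcal E^{\zeta_k}(I)\to\mathcal E^\zeta(I)$.

Take $a,b\notin\cI$ and partition $\left[a,b\right[$ into such intervals. By telescoping and Lemma~\ref{lem:cell},
\[
\limsup_k\|P^k_{a,b}-P_{a,b}\|_\infty\le2\sum_I\limsup_k\|P^k_I-P_I\|_\infty\le C\sum_I\mathcal E^\zeta(I)\,,
\]
and the right hand side is arbitrarily small. Given $R$, fix $a<-R$ outside $\cI$. Compare each $U\in\cK^\zeta$ with the steady state of $\zeta_k$ that has the same value at $a$. Dominated convergence gives $d_R(\zeta,\zeta_k)\to0$, and Theorem~\ref{thm:main} gives $S^{\zeta_k}\to S^\zeta$.

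For the particular $\Xi$ in the statement, every steady state satisfies $\partial_xf(U)=|D\zeta|\,e_1+Q^\zeta e_2$. So condition (b) in Theorem~\ref{thm:main} gives~\eqref{eq:strict} in the sense of distributions. Since the masses are bounded, \eqref{eq:strict} follows.

Finally, let $\zeta_k$ be built from the partitions $\mathcal P_k$. Then $[\zeta_k]\le[\zeta]$ and $\zeta_k\to\zeta$ outside $\cI$. Any weak$*$ limit point of $|D\zeta_k|$ is at least $\omega$, by lower semicontinuity. It is at most $\omega$, since $|D\zeta_k|\le\sum_I\omega(I)\delta_{x_I}\wto\omega$. To treat $Q^{\zeta_k}$, fix $\eps>0$ and consider the cells that meet a given bounded set. On those containing a jump of size at least $\eps$, the increment $D\zeta(I)$ converges to that jump. For large $k$ the others have $\omega(I)\le\eps$, so they contribute at most $\eps\,\omega(\R)$ to both $Q^{\zeta_k}$ and $Q^\zeta$. This proves~\eqref{eq:strict}.
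\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cocycle}]
Assume (a). Reduce $r$ and $\cZ$, and the other constants accordingly, so that~\eqref{eq:cocycle} holds on $\cZ^3\times B_{r/2}$. On $B_{r/2}$, the composition of the maps $T_I$ over any partition of $\left[a,b\right[$ equals $T(\zeta(b),\zeta(a))$. By telescoping and Lemma~\ref{lem:cell}, $P_{a,b}=T(\zeta(b),\zeta(a))$ there. Hence
\[
\|P_{a,x}-\tilde P_{a,x}\|_1\le C\big(|\zeta-\tilde\zeta|(x)+|\zeta-\tilde\zeta|(a)\big)\,.
\]
We may assume that $\zeta-\tilde\zeta\in\Lu$. Then there are $R_k\to+\infty$ with $R_k\,|\zeta-\tilde\zeta|(-R_k)\to0$. Apply Theorem~\ref{thm:compare} with $N=1$ and $J=\left]-R_k,R_k\right[$, and let $k\to+\infty$. This gives (b), which clearly implies (c).

Assume (c). Let $\zeta=z_1$ for $x\le0$ and $\zeta=z_3$ for $x>0$. Obtain $\zeta_k$ from $\zeta$ by setting it equal to $z_2$ on $\left]0,1/k\right]$. If the $z_i$ are close to $\bar z$ and $v$ is close to $\bar v$, then the steady state $U$ of $\zeta$ with $f(U(-\infty))=v$ lies in $\cU_{\delta'}\cap\cK^\zeta$. By~\eqref{eq:single}, it is the $\Lu(-1,1)$ limit of steady states of $\zeta_k$. Their fluxes equal some $v_k$ for $x\le0$ and $T(z_3,z_2)\circ T(z_2,z_1)(v_k)$ for $x>1/k$. Hence $v_k\to v$ and~\eqref{eq:cocycle} holds.
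\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Remove from $\R$ at most $C/\eta$ points, called nodes, so that each remaining open interval $I$ has $\omega(I)\le\eta$. Fix such an $I$, and let $z$ be the limit of $\zeta$ at its left end, taken from inside. We look for finitely many $\omega_i\ge0$ and $\nu_i$, with $|\nu_i|\le1$, such that
\begin{equation}\label{eq:quadrature}
\begin{gathered}
\sum_i\omega_i=\omega(I)\,,\qquad\sum_i\omega_i\nu_i=D\zeta(I)\,,\\
\sup_{u\in\Omega}\Big|\sum_i\omega_iH(z,\nu_i,u)-\int_IH(z,\nu,u)\dd\omega\Big|\le C\eta\,\omega(I)\,.
\end{gathered}
\end{equation}
In general, split the unit sphere into at most $C\eta^{1-m}$ Borel sets $A_i$ of diameter at most $\eta$. Let $\omega_i=\omega(I\cap\{\nu\in A_i\})$, and let $\nu_i$ be the mean of $\nu$ on that set. If $\Xi$ has finite rank, the compact set $\{(\nu,H(z,\nu,\cdot))\colon|\nu|=1\}$ lies in a space of bounded dimension. The $\omega$--mean of $(\nu,H(z,\nu,\cdot))$ over $I$ belongs to its convex hull. Carath\'eodory's theorem then gives~\eqref{eq:quadrature}, with zero error and a bounded number of terms.

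Define $\zeta_\eta$ by keeping $\zeta(-\infty)$ and the jumps at the nodes, and by replacing $D\zeta$ on each $I$ with jumps $\omega_i\nu_i$ placed at distinct points of $I$. Then $\zeta_\eta$ and $\zeta$ have the same one sided limits at the nodes. The bounds on the number of jumps, on $\tv(\zeta_\eta)$ and on $\sup|\zeta_\eta-\zeta|$ follow, and $\zeta_\eta\in\cG_{3\delta}$. Set $\tilde\zeta=\zeta_\eta$. Since $H$ is positively homogeneous in $\nu$, \eqref{eq:expansion} and~\eqref{eq:quadrature} give
\[
\|P_I-\tilde P_I\|_\infty\le C\,\omega(I)\,\big(\eta+\sigma(\eta)\big)\,,
\]
while $P_{\{x\}}=\tilde P_{\{x\}}$ at each node $x$.

Apply Theorem~\ref{thm:compare} on $J=\left]-\Lambda R,\Lambda R\right[$, with the nodes lying in $J$ as interior points. By Lemma~\ref{lem:ode}, all the integrands in the first sum are at most $C\eta$. In the second sum, the term $j=1$ is at most $C\eta$ and the others add up to at most $C(\eta+\sigma(\eta))$. Hence $D_R(\zeta,\zeta_\eta)\le C(\eta+\sigma(\eta))$.

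For the lower bound, some component of $U$ has derivative at least $c_1>0$ in modulus on an interval of length $\ell$. The steady states of $\tilde\zeta$ are piecewise constant with at most $N$ jumps, so they are constant on subintervals of lengths $\ell_0,\dots,\ell_N$ with sum $\ell$. Their $\Lu$ distance from $U$ is at least $\sum_ic_1\ell_i^2/4\ge c_1\ell^2/(4N+4)$. The second inequality in~\eqref{eq:twosided} concludes the proof.
\end{proof}

\subsection{Proofs for Section~\ref{sec:appl}}

\begin{proof}[Proof of Theorem~\ref{thm:pipe}]
The source equals $(0,-\alpha q)\,|D\Gamma'|$, so
\[
P_{a,b}(v)=\big(v_1,\ v_2-\alpha\,v_1\,(\varkappa(b)-\varkappa(a))\big)\,.
\]
Apply Theorem~\ref{thm:compare} with $N=1$, $x_1=\Lambda R$ and $x_0\in\left]-\Lambda R,-\Lambda R+R\right[$. For any $c\in\R$, the integrand is at most $C|\varkappa-\tilde\varkappa-c|(x)+C|\varkappa-\tilde\varkappa-c|(x_0)$. Averaging over $x_0$ gives $D_R\le Ck_{\Lambda R}$.

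Steady states have the form $f(U)=(q,\,b-\alpha q\varkappa)$, with $q$ and $b$ constant. Choose $U\in\cK^{\Gamma'}$ with $|q|\ge r_o$. For any $\tilde U$, with $f(\tilde U)=(\tilde q,\,\tilde b-\alpha\tilde q\tilde\varkappa)$, we have
\[
\big|\alpha q(\varkappa-\tilde\varkappa)-(b-\tilde b)\big|\le|f_2(U)-f_2(\tilde U)|+\alpha\,\tilde\varkappa\,|q-\tilde q|\le C\,|U-\tilde U|\,.
\]
Hence $k_R\le Cd_R$. By Theorem~\ref{thm:main}, $S^{\Gamma_j'}\to S^{\Gamma'}$ if and only if $k_R(\Gamma,\Gamma_j)\to0$ for all $R$. For uniformly bounded monotone functions, $\Lloc$ convergence up to constants is equivalent to the weak$*$ convergence of the derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
Each of [L], [p], [P] imposes the continuity of two functions of $(a,u)$ which, for fixed $a$, determine $u$ locally. This gives~\eqref{eq:cocycle}. For [S], \eqref{eq:cocycle} is the flow property of~\eqref{eq:S}. So Theorem~\ref{thm:cocycle} gives~\eqref{eq:L1}.

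Conversely, property (c) implies~\eqref{eq:cocycle}. Differentiate this identity in $z_3$ at $z_3=z_2$. We find that $V(a)=T(a,a^-)(v)$ solves $V'=\partial_1\Xi(a,a,g(V))$, with $V(a^-)=v$. For a consistent condition this equation is~\eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\bar u=0$ and $\bar z=0$. Fix $\psi\in\mathbf C^\infty_c(\left]-1,1\right[)$ with $\psi'(0)=-1$, and set
\[
G(z,u)=z_1^2\;\psi\Big(\frac{u_1+u_2-z_2}{z_1}\Big)\,e_3\quad\text{if }z_1>0\,,\qquad G(z,u)=0\quad\text{if }z_1\le0\,.
\]
As a function of $(z_1,\,u_1+u_2-z_2)$, the map $G$ is smooth outside the origin and positively homogeneous of degree $2$. So it has a Lipschitz gradient. For fixed $z$ it is smooth in $u$, with uniformly bounded second derivatives. Therefore $\Xi=G(z^+,u)-G(z^-,u)$ satisfies \textbf{($\Xi$)}, with $H=D_zG\,\nu$ and $\sigma(s)=Cs$.

Let $\beta(x)=\max\{-\Lambda,\min\{x,\Lambda\}\}$. For a small fixed $\kappa>0$ set
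\[
\zeta_\eps=(\eps,\,2\kappa\beta)\in\cG_\delta\,,\qquad u_o=(\kappa\beta,\,\kappa\beta,\,0)\in\cU_\delta\,.
\]
For every $\eps$, the first two components of the solution are $u_1=\kappa\beta(x+t)$ and $u_2=\kappa\beta(x-t)$. Hence $u_1+u_2=2\kappa x$ where $|x|+t\le\Lambda$. There, the third equation reads
\[
\partial_tu_3+2\,\partial_xu_3=-2\kappa\,\eps\,\psi'(0)=2\kappa\eps\,.
\]
So $u_3=2\kappa\eps t$ where $|x|+2t\le\Lambda$, and this holds also for $\eps=0$. Since $\Lambda\ge3$, we get $D_1(\zeta_0,\zeta_\eps)\ge4\kappa\eps$.

The steady states $U$ of $\zeta_0$ are the constants. For $U\in\cK^{\zeta_0}$, the function $\tilde U(x)=U+\frac12G(\zeta_\eps(x),U)$ is a steady state of $\zeta_\eps$, and
\[
\int_{-\Lambda}^\Lambda|\tilde U-U|\dd x=\frac{\eps^2}2\int_{-\Lambda}^\Lambda\Big|\psi\Big(\frac{U_1+U_2-2\kappa x}\eps\Big)\Big|\dd x\le\frac{\eps^3}{4\kappa}\,\|\psi\|_{\Lu}\,.
\]
This is the required bound on $d_\Lambda(\zeta_0,\zeta_\eps)$.
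\end{proof}

\end{document}
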